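\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Ideal-adic semi-continuity via logarithmic forms]{Ideal-adic semi-continuity in the purely log terminal case via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{abstract}
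We give a short proof of Kawakita's theorem that the minimal log discrepancy on a Cartier divisor in a purely log terminal triple is stable under ideal-adic perturbation. One logarithmic form on a fixed log resolution takes the place of motivic integration.
\end{abstract}

\maketitle

\section*{Introduction}
The \textit{minimal log discrepancy} $\mld_Z$ measures how bad a singularity is along a closed subset $Z$. Koll\'ar \cite{Kl08} and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM10} showed that log canonicity survives perturbations of sufficiently high order. Musta\c{t}\u{a} predicted the same stability for the minimal log discrepancy itself.

\begin{conjecture*}[Musta\c{t}\u{a}, see \cite{K13}]
Fix a pair $(X,\Delta)$, a closed subset $Z$ with ideal sheaf $\cI_Z$, an ideal sheaf $\fa$ and a real number $r>0$. If $l$ is large enough, then every ideal sheaf $\fb$ which agrees with $\fa$ modulo $\cI_Z^l$ has
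\begin{align*}
\mld_Z(X,\Delta,\fb^r)=\mld_Z(X,\Delta,\fa^r).
\end{align*}
\end{conjecture*}

Kawakita \cite{K13} settled the Kawamata log terminal case. He then proved the theorem below, in which the variety carrying the minimal log discrepancy is perturbed too. Here $\fa\approx_l\fb$ means that $\fa^n$ and $\fb^n$ agree modulo $\cI_Z^m$ for some $m,n$ with $m/n\ge l$.

\begin{theorem*}[Kawakita; full form in Theorem \ref{thm:plt}]
In the setting of the conjecture, suppose that $(X,F+\Delta,\fa^r)$ is purely log terminal about $Z$ for a reduced Cartier divisor $F$. If $l$ is large enough, then the following holds for every effective Cartier divisor $G$ and ideal sheaf $\fb$ with $\cO_X(-F)\approx_l\cO_X(-G)$ and $\fa\approx_l\fb$. The divisor $G$ is reduced about $Z$, and its normalisation $\nu\colon G^\nu\to G$ satisfies
\begin{align*}
\mld_{F\cap Z}(F,\Delta_F,\fa^r\cO_F)=\mld_{\nu^{-1}(G\cap Z)}(G^\nu,\Delta_{G^\nu},\fb^r\cO_{G^\nu}).
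\end{align*}
\end{theorem*}

The proof in \cite{K13}, the only one known to us, compares motivic measures on the arc spaces of $F$ and $G$ by means of \cite{DL99}, \cite{EMY03}. It also needs a $\mathbb{Q}$-factorialisation from \cite{BCHM10}, l.c.i.\ defect ideals, Greenberg's approximation theorem and Zariski's subspace theorem. We prove the full theorem from resolution of singularities, adjunction and the connectedness lemma alone.

Arguments on a fixed log resolution have been used in special cases. Kawakita proved the conjecture for surfaces in this way \cite{K13s}, and in \cite[Theorem 5.3]{K15} he treated a version for generic limits when the smallest lc centre is a divisor with an isolated singularity. A remark in \cite{K13s} singles out the case which that argument does not reach in general, that of a valuation centred on the strict transform of $F$.

We handle this case as follows. On a log resolution $Y$ for $F$, the pull-back of $F$ has a local equation $y_1h$, where $y_1$ defines the strict transform and $h$ is a monomial in the other coordinates. The pull-back of $G$ has an equation $g=y_1h+y_j^pw$ with $p$ large. Its strict transform may well be singular, as $y_1y_2+y_3^p$ shows, but we do not need to study its singularities. Along a divisor $E$ of small log discrepancy the order of $h$ is bounded, so $\partial g/\partial y_1$ has the same order as $h$. The required inequality then follows because
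\begin{align*}
\frac{dg}{g}\wedge\frac{dy_2}{y_2}\wedge\cdots\wedge\frac{dy_d}{y_d}
\end{align*}
has at worst a simple pole along $E$. The idea of bounding orders by slightly enlarging the triple and applying \cite{dFEM10} is Kawakita's, and our comparison of $\partial g/\partial y_1$ with $h$ is the counterpart of his comparison of Jacobian ideals. The use of logarithmic forms is modelled on the classical proof that a simple normal crossing pair is log canonical.

The same estimate shows that the minimal log discrepancy on $X$ is stable when $Z\subset F$ (Corollary \ref{cor:ambient}). In \cite{K13} this is conditional on the precise inversion of adjunction. Gongyo, Nakamura and Shibata \cite{GNS26} have recently deduced the dlt case of that conjecture from the lower semi-continuity of minimal log discrepancies, for which proofs have been announced by Landi \cite{L26} and by Liu (see \cite{GNS26}). We use none of these results.

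The ground field is algebraically closed of characteristic zero.

\section{$\cI$-adic approximation}
This section fixes the notation, proves the stability of log canonicity in the form that we need, and states the theorem.

An \textit{$\bR$-ideal sheaf} on a normal variety $X$ is a formal product $\fa=\prod_i\fa_i^{r_i}$ of finitely many ideal sheaves with real exponents $r_i>0$. As in \cite{K13}, products related by the laws of exponents are identified. This does not affect the order $\ord_E\fa=\sum_ir_i\ord_E\fa_i$ along a divisor $E$ over $X$, that is, a prime divisor on a normal variety $X'$ with a proper birational morphism $\mu\colon X'\to X$. The \textit{centre} of $E$ is $\mu(E)$.

A \textit{triple} $(X,\Delta,\fa)$ consists of $X$, an effective $\bR$-divisor $\Delta$ with $K_X+\Delta$ $\bR$-Cartier, and an $\bR$-ideal sheaf $\fa$. It is a \textit{pair} when $\fa=\cO_X$, and we omit trivial entries from the notation. We set
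\begin{align*}
a_E(X,\Delta,\fa):=1+\ord_E(K_{X'}-\mu^*(K_X+\Delta))-\ord_E\fa.
\end{align*}
The triple is \textit{lc} if all these \textit{log discrepancies} are non-negative, and \textit{klt} if all are positive. It is \textit{plt} if it is lc and those of exceptional divisors are positive. The infimum over all $E$ with centre in a closed subset $Z$ is $\mld_Z(X,\Delta,\fa)$. A \textit{log resolution} is a projective resolution on which every $\fa_i$ becomes invertible, such that the zero loci of the $\fa_i$, the exceptional locus and the strict transform of $\Delta$ form a simple normal crossing (s.n.c.) divisor.

Let $y_1,\ldots,y_d$ be coordinates at a closed point of a resolution of $X$, and give them non-negative integral weights, not all zero. The \textit{monomial valuation} with these weights assigns to a function the least weight of a monomial in its Taylor expansion. It is a positive multiple of $\ord_E$ for a divisor $E$ over $X$.

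\begin{definition}\label{def:close}
Fix a closed subset $Z$ of $X$ and a real number $l>0$. Let $\fa,\fb$ be $\bR$-ideal sheaves.
\begin{enumerate}
\item
(\cite[Definition 1.3]{K13}) We write $\fa\sim_l\fb$ if they have expressions $\fa=\prod_i\fa_i^{r_i}$, $\fb=\prod_i\fb_i^{r_i}$ such that, for each $i$,
\begin{align*}
\fa_i^{n_i}+\cI_Z^{m_i}=\fb_i^{n_i}+\cI_Z^{m_i}
\end{align*}
for some positive integers $m_i,n_i$ with $m_i/n_i\ge l/r_i$.
\item
We call $\fa,\fb$ \textit{$l$-close} if every divisor $E$ over $X$ satisfies
\begin{align*}
\min\{\ord_E\fa,\ l\ord_E\cI_Z\}=\min\{\ord_E\fb,\ l\ord_E\cI_Z\}.
\end{align*}
\end{enumerate}
Both terms apply to effective Cartier divisors through their ideal sheaves.
\end{definition}

Thus two $l$-close sheaves have the same order along $E$ as soon as one of the two orders is less than $l\ord_E\cI_Z$. Closeness persists when $l$ is decreased or $Z$ is made smaller.

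\begin{lemma}\label{lem:close}
If $\fa,\fb$ are $l$-close and $\fa',\fb'$ are $l$-close, then so are $\fa\fa',\fb\fb'$. If $\fa\sim_l\fb$, then $\fa,\fb$ are $l$-close.
\end{lemma}

\begin{proof}
For $s,s',\lambda\ge0$, the number $\min\{s+s',\lambda\}$ is determined by $\min\{s,\lambda\}$, $\min\{s',\lambda\}$ and $\lambda$. This gives the first assertion. For the second, take orders in $\fa_i^{n_i}+\cI_Z^{m_i}=\fb_i^{n_i}+\cI_Z^{m_i}$ and multiply by $r_i/n_i$. We find that $\fa_i^{r_i},\fb_i^{r_i}$ are $l$-close, and the first assertion applies.
\end{proof}

We quote the connectedness lemma of Shokurov and Koll\'ar.

\begin{theorem}[{\cite[Theorem 17.4]{K+92}, \cite[Theorem 5.48]{KM98}}]\label{thm:connected}
Let $\mu\colon X'\to X$ be a log resolution of a triple $(X,\Delta,\fa)$. The union of the prime divisors $E$ on $X'$ with $a_E(X,\Delta,\fa)\le0$ meets each fibre of $\mu$ in a connected, possibly empty, set.
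\end{theorem}

This is the cited statement for the divisor $\Gamma=\sum_E(1-a_E(X,\Delta,\fa))E$ on $X'$, for which $\mu_*\Gamma$ is effective and $-(K_{X'}+\Gamma)$ is $\mu$-nef. Its proof by Kawamata--Viehweg vanishing is the same for real coefficients as for rational ones.

The next theorem is a variant of \cite[Theorem 1.4]{dFEM10}. We need a boundary, real exponents and uniformity along $Z$, so we include a proof. It is an adaptation of the argument of de Fernex, Ein and Musta\c{t}\u{a}.

\begin{theorem}\label{thm:lc}
Let $(X,\Delta)$ be a klt pair, $Z$ a proper closed subset and $\fa$ an $\bR$-ideal sheaf such that $(X,\Delta,\fa)$ is lc. Then there exists $l>0$ such that $(X,\Delta,\fb)$ is lc about $Z$ whenever $\fb$ is $l$-close to $\fa$.
\end{theorem}

\begin{proof}
Write $A(E)=a_E(X,\Delta)$, and write $\alpha(E),\beta(E),\iota(E)$ for the orders of $\fa,\fb,\cI_Z$ along $E$. Fix a log resolution $\bar{X}$ of $(X,\Delta,\fa\cI_Z)$. Choose $0<L<l$ so that $\alpha(D)\le L\iota(D)$ for the finitely many prime divisors $D$ on $\bar{X}$ with centre in $Z$. Call a divisor $E$ over $X$ \textit{good} if $\alpha(E)<l\iota(E)$. A good divisor has $\beta(E)=\alpha(E)$.

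Suppose that $(X,\Delta,\fb)$ is not lc at a closed point $x\in Z$. Among the above $D$ whose centre contains $x$, fix one which minimises $(A(D)-\alpha(D))/\iota(D)$, and let $\tau\ge0$ be the minimum. Then $(X,\Delta,\fa\cI_Z^\tau)$ is lc at $x$, and $D$ has log discrepancy zero for it. The divisor $D$ is good, so in particular $\fb\neq0$.

Take a log resolution $X'$ of $(X,\Delta,\fa\fb\cI_Z)$ which dominates $\bar{X}$. For $0<\varepsilon<1$, the triple $(X,\Delta,\fb^{1-\varepsilon}\cI_Z^{\tau+\varepsilon L})$ has log discrepancies
\begin{align*}
b(E)=\bigl(A(E)-\beta(E)-\tau\iota(E)\bigr)+\varepsilon\bigl(\beta(E)-L\iota(E)\bigr).
\end{align*}
Let $\cS$ be the set of prime divisors $E$ on $X'$ with $b(E)\le0$ whose centre contains $x$. It contains $D$. For small $\varepsilon$ it also contains a divisor on which $A-\beta$ is negative. That divisor is not good, because $A-\alpha\ge0$. By Theorem \ref{thm:connected}, some good $E\in\cS$ therefore meets some $E'\in\cS$ which is not good.

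At a general point of $E\cap E'$, take the monomial valuation $v$ with weight $n$ on the equation of $E$, weight $1$ on that of $E'$, and weight $0$ on the other coordinates. Since $E$ is good, $v(\fa)<lv(\cI_Z)$ for large $n$. Hence $v(\fa)=v(\fb)$, that is,
\begin{align*}
n\alpha(E)+\alpha(E')=n\beta(E)+\beta(E').
\end{align*}
So $\beta(E')=\alpha(E')$. The first bracket in $b(E')$ is then non-negative, and $b(E')\le0$ gives $\alpha(E')\le L\iota(E')$. As $E'$ is not good, this forces $\alpha(E')=\iota(E')=0$. But then $b(E')=A(E')>0$, a contradiction.
\end{proof}

We turn to adjunction. Following \cite{K13}, a reduced Cartier divisor $G$ is called \textit{transversal} on $(X,\Delta,\fb)$ if none of its components lies in the support of $\Delta$ or in the zero locus of $\fb$. Log canonicity of $(X,G+\Delta,\fb)$ implies this. On the normalisation $\nu\colon G^\nu\to G$, the \textit{different} $\Delta_{G^\nu}$ satisfies $K_{G^\nu}+\Delta_{G^\nu}=(K_X+G+\Delta)|_{G^\nu}$; see \cite[Chapter 16]{K+92}.

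Let $X'\to X$ be a resolution and $G'$ the strict transform of $G$. Let $P\subset X'$ be a subvariety of codimension two, at whose generic point $G'$ and a prime divisor $E$ are smooth and cross transversally. Suppose that no prime divisor through $P$ other than $E$ is exceptional or lies in the strict transform of $\Delta$. At that point $K_X+G+\Delta$ pulls back to $K_{X'}+G'+(1-a_E(X,G+\Delta))E$, and $\ord_P\fb\cO_{G'}\ge\ord_E\fb$. Restricting to $G'$, we obtain
\begin{align}\label{eqn:adjunction}
a_P(G^\nu,\Delta_{G^\nu},\fb\cO_{G^\nu})\le a_E(X,G+\Delta,\fb).
\end{align}
Equality holds if $\fb\cO_{X'}$ is given by a multiple of $E$ at the generic point of $P$.

\begin{lemma}\label{lem:lift}
Let $G$ be transversal on $(X,\Delta,\fb)$, $Z$ a proper closed subset of $X$, $P$ a divisor over $G^\nu$ and $n$ a positive integer. On some log resolution of $(X,G+\Delta,\fb\cI_Z)$, the divisor $P$ is a component of $G'\cap E$ for an exceptional prime divisor $E$ which has the same image in $X$ as $P$ and satisfies
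\begin{align*}
a_E(X,G+\Delta,\fb)=a_P(G^\nu,\Delta_{G^\nu},\fb\cO_{G^\nu}),\qquad\ord_EG\ge n.
\end{align*}
\end{lemma}

\begin{proof}
Take a log resolution on which $G'$ is smooth and $P$ is a divisor on $G'$. It exists because $P$ appears on the normalised blow-up of an ideal sheaf on $G$, and we may resolve in addition a lift of that ideal sheaf to $X$. Blow up $P$ successively $n$ times. At the generic point of $P$, this leaves $G'$ unchanged. Each new exceptional divisor maps onto $P$ and crosses $G'$ transversally along $P$, and the order of $G$ along it increases at each step. Let $E$ be the last one, and restore a log resolution by blow-ups away from the generic point of $P$. Then \eqref{eqn:adjunction} holds with equality.
\end{proof}

We can now state the theorem in full. By Lemma \ref{lem:close}, its hypothesis holds when $F\sim_lG$ and $\fa\sim_l\fb$, so it contains \cite[Theorem 1.9]{K13}. Recall that $F$ below is normal about $Z$ \cite[Proposition 5.51]{KM98}.

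\begin{theorem}\label{thm:plt}
Suppose that $(X,F+\Delta,\fa)$ is plt about a closed subset $Z$, where $(X,\Delta)$ is a pair, $F$ is a reduced Cartier divisor and $\fa$ is an $\bR$-ideal sheaf. Then some $l>0$ has the following property. If $G$ is an effective Cartier divisor $l$-close to $F$ and $\fb$ is an $\bR$-ideal sheaf $l$-close to $\fa$, then $G$ is transversal on $(X,\Delta,\fb)$ about $Z$, and
\begin{align*}
\mld_{F\cap Z}(F,\Delta_F,\fa\cO_F)=\mld_{\nu^{-1}(G\cap Z)}(G^\nu,\Delta_{G^\nu},\fb\cO_{G^\nu}).
\end{align*}
\end{theorem}

The proof also yields the following.

\begin{corollary}\label{cor:ambient}
If $Z\subset F$, then $l$ in Theorem \textup{\ref{thm:plt}} can be chosen so that moreover
\begin{align*}
\mld_Z(X,F+\Delta,\fa)=\mld_Z(X,G+\Delta,\fb).
\end{align*}
\end{corollary}

\section{Proof in the purely log terminal case}\label{sec:plt}
We prove Theorem \ref{thm:plt} here. One inequality is Lemma \ref{lem:upper}, and the other comes from Lemma \ref{lem:lower}.

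Testing closeness on a divisor centred at a closed point of $Z$, we see that $F\cap Z=G\cap Z$. So we may replace $Z$ by $F\cap Z$ and assume that $\emptyset\neq Z\subset F$. We may also assume that $d:=\dim X\ge2$, since on a curve any $l>1$ forces $G=F$ and $\fb=\fa=\cO_X$ about $Z$.

Shrink $X$ about $Z$ so that $(X,F+\Delta,\fa)$ is plt. The prime divisors of log discrepancy zero are disjoint on a log resolution, as otherwise blowing up an intersection would give an exceptional one. By Theorem \ref{thm:connected} they are disjoint on $X$. After removing those which are not in $F$, we have
\begin{align}\label{eqn:positive}
a_E(X,F+\Delta,\fa)>0\quad\text{unless $E$ is a component of $F$}.
\end{align}
In particular $(X,\Delta)$ is klt, and so is $(F,\Delta_F,\fa\cO_F)$ by Lemma \ref{lem:lift}. Hence the infimum
\begin{align*}
c:=\mld_Z(F,\Delta_F,\fa\cO_F)
\end{align*}
is attained by some divisor $P_0$ over $F$. By Lemma \ref{lem:lift}, we fix a log resolution $\pi\colon Y\to X$ of $(X,F+\Delta,\fa\cI_Z)$ on which $P_0$ is a component of $F_Y\cap E_0$. Here $F_Y$ is the strict transform of $F$, which is smooth, and $E_0$ is an exceptional prime divisor with
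\begin{align*}
\pi(E_0)\subset Z,\qquad a_{E_0}(X,F+\Delta,\fa)=c.
\end{align*}

Write $\pi^*F=F_Y+H$ and set $\fh:=\pi_*\cO_Y(-H)$. The divisor $H$ is effective and exceptional, so neither $\fa$ nor the ideal sheaf $\fh$ vanishes along a component of $F$. By \eqref{eqn:positive}, there exists $t>0$ such that $(X,F+\Delta,\fa^{1+t}\fh^t)$ is lc. Let $l_0$ be the number which Theorem \ref{thm:lc} provides for $\cO_X(-F)\fa^{1+t}\fh^t$. We fix an integer $p$ such that
\begin{align}\label{eqn:p}
p>t^{-1}c+1,\qquad p>\mult_q\pi^*F\quad\text{for all $q\in Y$},
\end{align}
and we shall prove the theorem with
\begin{align*}
l:=\max\{l_0,p^2\}.
\end{align*}
From now on $G$ and $\fb$ are $l$-close to $F$ and $\fa$. The choice $(G,\fb)=(F,\fa)$ is allowed.

\begin{lemma}\label{lem:bound}
$G$ is transversal on $(X,\Delta,\fb)$ about $Z$. If a divisor $E$ with centre in $Z$ has $a_E(X,G+\Delta,\fb)\le c$, then
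\begin{align*}
\ord_EH<p-1,\qquad\ord_E\fa=\ord_E\fb<p-1.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:close} and the choice of $l_0$, the triple $(X,G+\Delta,\fb\fa^t\fh^t)$ is lc about $Z$. This gives the transversality. Since $\ord_E\fh\ge\ord_EH$, it also gives
\begin{align*}
t(\ord_E\fa+\ord_EH)\le a_E(X,G+\Delta,\fb)\le c<t(p-1).
\end{align*}
Then $\ord_E\fa<l$, whence $\ord_E\fa=\ord_E\fb$ by closeness.
\end{proof}

Next we write down the equation of $G$ on $Y$.

\begin{lemma}\label{lem:equation}
Let $y_1,\ldots,y_d$ be coordinates at a closed point $q\in Y$ in which $\pi^*F$ is defined by a monomial $f=\prod_iy_i^{m_i}$. Suppose that the divisor $\{y_j=0\}$ lies in $\pi^{-1}(Z)$. Then $\pi^*G$ is defined at $q$ by $f+y_j^pw$ for some $w\in\cO_{Y,q}$.
\end{lemma}

\begin{proof}
Let $g$ define $\pi^*G$ at $q$. By closeness, $v(g)=v(f)$ for every monomial valuation $v$ with $v(y_j)\ge1$ and $v(f)<l$.

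Suppose that a monomial $\prod_iy_i^{n_i}$ in the Taylor expansion of $g$ is not divisible by $f$, say $n_s<m_s$. Take the valuation $v$ given by $v(\prod_iy_i^{e_i})=pe_s+e_j$, where $s=j$ is permitted. By \eqref{eqn:p} we have $v(f)\le(p+1)(p-1)<l$. Therefore
\begin{align*}
pn_s+n_j\ge v(g)=v(f)\ge pm_s,
\end{align*}
and so $n_j\ge p$. Thus $g$ belongs to the ideal $(f,y_j^p)$ in the completion of $\cO_{Y,q}$, and hence in $\cO_{Y,q}$ itself. Write $g=uf+y_j^pw$. The valuation with all weights one gives $\mult_qg=\mult_qf<p$, so $u$ is a unit. Divide by $u$.
\end{proof}

\begin{lemma}\label{lem:upper}
$a_{E_0}(X,G+\Delta,\fb)=c$ and $\mld_{\nu^{-1}(Z)}(G^\nu,\Delta_{G^\nu},\fb\cO_{G^\nu})\le c$.
\end{lemma}

\begin{proof}
At a general point $q$ of $P_0$, choose coordinates with $F_Y=\{y_1=0\}$ and $E_0=\{y_2=0\}$. Then $\pi^*F$ is defined by $y_1y_2^m$ with $m+1<p$. By Lemma \ref{lem:equation}, $\pi^*G$ is defined by
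\begin{align*}
y_2^m(y_1+y_2^{p-m}w).
\end{align*}
Hence $\ord_{E_0}G=m=\ord_{E_0}F$. Lemma \ref{lem:bound} for $(F,\fa)$ gives $\ord_{E_0}\fa<l$, so $\ord_{E_0}\fb=\ord_{E_0}\fa$. This proves the first assertion.

The only exceptional divisor through $q$ is $E_0$. So the strict transform of $G$ is defined by $y_1+y_2^{p-m}w$, and it is smooth at $q$ and crosses $E_0$ transversally along $P_0$. The second assertion now follows from \eqref{eqn:adjunction}.
\end{proof}

The following estimate is the heart of the proof. For $G=F$ it reduces to the usual computation on an s.n.c.\ pair, as in the proof of \cite[Proposition 4.3]{GNS26}.

\begin{lemma}\label{lem:lower}
If a divisor $E$ over $X$ has centre in $Z$ and $\ord_EG\ge p$, then
\begin{align*}
a_E(X,G+\Delta,\fb)\ge c.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $a_E(X,G+\Delta,\fb)\le c$, so that Lemma \ref{lem:bound} applies. Closeness gives $\ord_EF\ge p$, while $\ord_EH<p-1$. Hence $\ord_EF_Y\ge2$, and the centre $W$ of $E$ on $Y$ lies in $F_Y$ and has codimension $r\ge2$ in $Y$.

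At a general closed point of $W$, choose coordinates $y_1,\ldots,y_d$ and put $D_i=\{y_i=0\}$, in such a way that $W=D_1\cap\cdots\cap D_r$, $F_Y=D_1$, and every component of the s.n.c.\ divisor through this point is one of $D_1,\ldots,D_r$. As $W$ lies in the divisor $\pi^{-1}(Z)$, we have $D_j\subset\pi^{-1}(Z)$ for some $j\le r$. Let $h$ be the monomial in $y_2,\ldots,y_r$ which defines $H$. By Lemma \ref{lem:equation}, $\pi^*G$ is defined by
\begin{align*}
g=y_1h+y_j^pw.
\end{align*}
Thus $\partial g/\partial y_1\equiv h$ modulo $y_j^{p-1}$. Since $\ord_Eh<p-1$ and $\ord_Ey_j\ge1$, we obtain
\begin{align}\label{eqn:derivative}
\ord_E(\partial g/\partial y_1)=\ord_Eh.
\end{align}

If $z$ defines $E$ at its generic point, then the logarithmic differential of any non-zero rational function is there the sum of a regular form and an integral multiple of $dz/z$. Consequently
\begin{align*}
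\frac{dg}{g}\wedge\frac{dy_2}{y_2}\wedge\cdots\wedge\frac{dy_d}{y_d}=\frac{\partial g/\partial y_1}{g\,y_2\cdots y_d}\,dy_1\wedge\cdots\wedge dy_d
\end{align*}
has order at least $-1$ along $E$. The order of $dy_1\wedge\cdots\wedge dy_d$ is $a_E(Y)-1$, so \eqref{eqn:derivative} yields
\begin{align}\label{eqn:pole}
a_E(Y)+\ord_Eh-\ord_Eg\ge\sum_{i\ge2}\ord_Ey_i.
\end{align}

Set $a_i:=a_{D_i}(X,F+\Delta,\fa)\ge0$, so that $a_1=0$ and
\begin{align*}
a_E(X,F+\Delta,\fa)=a_E(Y)-\ord_Ey_1-\sum_{i\ge2}(1-a_i)\ord_Ey_i.
\end{align*}
Using $\ord_E\fa=\ord_E\fb$ and then \eqref{eqn:pole}, we compute
\begin{align*}
a_E(X,G+\Delta,\fb)&=a_E(X,F+\Delta,\fa)+\ord_E(y_1h)-\ord_Eg\\
&=a_E(Y)+\ord_Eh-\ord_Eg-\sum_{i\ge2}(1-a_i)\ord_Ey_i\\
&\ge\sum_{i\ge2}a_i\ord_Ey_i.
\end{align*}
The last sum is at least $a_s$ for $s:=\max\{j,2\}\le r$. Finally, $D_1\cap D_s$ is contained in $D_j$, so it defines a divisor over $F$ with centre in $Z$. Hence $a_s\ge c$ by \eqref{eqn:adjunction} for $(F,\fa)$.
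\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:plt}}]
By Lemma \ref{lem:bound}, $G$ is transversal on a neighbourhood of $Z$, where we now work. Let $P$ be a divisor over $G^\nu$ with centre in $\nu^{-1}(Z)$. Lemma \ref{lem:lift} gives a divisor $E$ over $X$ with centre in $Z$, with the same log discrepancy as $P$, and with $\ord_EG\ge p$. This log discrepancy is at least $c$ by Lemma \ref{lem:lower}. Together with Lemma \ref{lem:upper}, we obtain $\mld_{\nu^{-1}(Z)}(G^\nu,\Delta_{G^\nu},\fb\cO_{G^\nu})=c$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:ambient}}]
Let $E$ have centre in $Z$, and suppose that its log discrepancy is less than $c$ for one of the triples $(X,F+\Delta,\fa)$, $(X,G+\Delta,\fb)$. By Lemmata \ref{lem:bound} and \ref{lem:lower}, the Cartier divisor and the $\bR$-ideal sheaf of that triple have order less than $p$ along $E$. By closeness, $E$ then has the same log discrepancy for both triples. Moreover $E_0$ has log discrepancy $c$ for both by Lemma \ref{lem:upper}. The two infima therefore coincide.
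\end{proof}

\begin{thebibliography}{99}
\bibitem{BCHM10}
C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{dFEM10}
T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, \textit{Shokurov's ACC conjecture for log canonical thresholds on smooth varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem{DL99}
J. Denef and F. Loeser, \textit{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{EMY03}
L. Ein, M. Musta\c{t}\u{a} and T. Yasuda, \textit{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem{GNS26}
Y. Gongyo, Y. Nakamura and K. Shibata, \textit{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

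\bibitem{K13}
M. Kawakita, \textit{Ideal-adic semi-continuity problem for minimal log discrepancies}, Math. Ann. \textbf{356} (2013), 1359--1377. Numbering as in arXiv:1012.0395.

\bibitem{K13s}
M. Kawakita, \textit{Ideal-adic semi-continuity of minimal log discrepancies on surfaces}, arXiv:1205.6014.

\bibitem{K15}
M. Kawakita, \textit{A connectedness theorem over the spectrum of a formal power series ring}, arXiv:1403.7582.

\bibitem{Kl08}
J. Koll\'ar, \textit{Which powers of holomorphic functions are integrable?}, arXiv:0805.0756.

\bibitem{K+92}
J. Koll\'ar et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem{KM98}
J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem{L26}
A. Landi, \textit{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.
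\end{thebibliography}

\end{document}
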